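# Forces of Nonequilibria from a Few Controls on a Hidden Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equilibrium (EQ) thermodynamics describes a system of any size with a few forces. Yang and Dill derived corresponding nonequilibrium (NEQ) forces for Markov networks, but their theory requires control of every transition rate. Here we derive the same structure when only $m$ transitions can be controlled. The rest of the network is left alone, and it may be unknown, infinite, heavy-tailed or correlated in time. We obtain $m$ explicit forces, a global Legendre duality and Maxwell–Onsager relations. The Caliber is exactly the log partition function with the hidden randomness frozen. The susceptibility equals the frozen covariance, even when the ordinary covariance rate is infinite. Complete control recovers the Yang–Dill theory. Conversely, on well-connected networks, a control acting at two different nodes generically admits no such theory.

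---

**A few forces should suffice for a large system.** EQ thermodynamics is useful because it has few variables. One sets temperature and pressure, leaves the molecules alone, and obtains relations that hold whatever the molecules are. Yang and Dill [1,2] built an NEQ counterpart from two laws, probability conservation and Maximum Caliber (Max Cal). For Markov jump processes, they found forces conjugate to node populations, edge traffic and cycle fluxes. These forces obey Legendre relations, Maxwell–Onsager symmetries and fluctuation–susceptibility equalities.

That theory presumes complete control. It has as many forces as the network has rates. Changing one force while clamping the others is a Doob transform [4], which in general alters every rate. Constraining fewer observables does not help, because the Max Cal posterior still alters the other rates. An experimenter who can tune only two binding steps of an enzyme cannot move along these force axes. We remove this requirement, together with the assumption that the uncontrolled part is finite or Markovian.

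**The context of prior work on partial control.** Three lines of work come closest. First, *mutual linearity* states that stationary averages obey affine relations when a few rates of a Markov network are varied [5–7]. It supplies no conjugate forces. Second, *fluctuation–response relations* express a covariance as a sum over all transitions [3,8], and now extend to dynamics with memory [9]. Keeping only the controllable terms leaves an inequality [10].

Third, *entropy-regularized decision processes* have a known convex duality in discrete time with a fixed Markov environment [11,12]. Our Result 1 is the continuous-time counterpart of that duality, with memory allowed. When the environment is random, however, the potential of that theory is only a variational bound on the usual log partition function [13]. So its derivatives are not the usual cumulants, and the link between force and fluctuation is lost.

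We restore this link by freezing the hidden randomness channel by channel. The tools are the stack representation of a walk [14] and the random time change [15]; clocks have been frozen in this way to decompose variances numerically [16]. The potential then becomes an exact log partition function (Result 2), and its Hessian becomes an exact covariance (Result 3). Result 4 identifies the controls for which a force theory exists. To our knowledge, Results 2, 3(a) and 4 are new. Longer proofs are in the Supplemental Material (SM) below.

**The First Law: conservation with hidden excursions.** Consider an agent moving among finitely many *visible nodes* $i$. It leaves them through finitely many *channels* $a$, each with a source node $\sigma(a)$. Every channel has a *clock* and a *tape*. The clock runs only while the agent sits at $\sigma(a)$, and no two clocks of a node ring together. When a clock rings, the agent departs and reads the next entry on that channel's tape. The entry says how long the agent stays hidden, possibly for zero time, and at which visible node it reappears.

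There are $m$ *controlled* channels $e$, whose clocks are independent Poisson processes with adjustable rates $k_e>0$. The remaining channels $h$ are *fixed*. The *environment* $W$ consists of all tapes and all fixed clocks.

Let $Y_a(u)$ count the rings of clock $a$ within time $u$ spent at its source. Among the first $n$ entries of tape $a$, let $D_a(n)$ be the total duration and $Q_{aj}(n)$ the number ending at $j$. We assume that the averages

$$
\frac{Y_h(u)}{u}\to\kappa_h>0,\qquad \frac{D_a(n)}{n}\to d_a<\infty,\qquad \frac{Q_{aj}(n)}{n}\to q_{aj} \tag{1}
$$

exist, and that the links $\sigma(a)\to j$ with $q_{aj}>0$ connect the visible nodes strongly. The environment may be a single deterministic sequence. If it is random, we take it independent of the controlled clocks, with Eq. (1) holding almost surely with nonrandom limits.

Every irreducible finite Markov network is an example, for any choice of controlled transitions. Take their sources as the visible nodes, and give each outgoing transition a channel. By the strong Markov property, the excursions form independent, identically distributed (i.i.d.) tapes. Equation (1) also allows infinite hidden networks, durations of infinite variance, and arbitrary correlations between excursions.

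Up to time $L$, let $T_i$ be the time spent at node $i$ and $N_a$ the number of departures through $a$. Collect the dwell times and controlled counts into $Z=(T_i,N_e)$, with long-time rates $z=(\pi_i,p_e)$. Abbreviate $T_e=T_{\sigma(e)}$, $\pi_e=\pi_{\sigma(e)}$ and $p_h=\kappa_h\pi_{\sigma(h)}$. Conservation of time and of the agent gives

$$
\sum_i\pi_i+\sum_a d_a p_a=1,\qquad \sum_a p_a\,(q_{aj}-\delta_{\sigma(a)j})=0\quad\text{for all } j. \tag{2}
$$

These equations are linear in $z$ and do not contain the controlled rates. Their solutions form an affine space of dimension $m$. Its positive points correspond one-to-one to control settings through $k_e=p_e/\pi_e$ (SM Sec. I).

Choose any $m$ linear combinations $\mathbf x$ of $z$ that are coordinates on this space, and let $\mathbf X$ be the same combinations of $Z$. Then $p_e(\mathbf x)$ and $\pi_e(\mathbf x)$ are affine functions, and $\mathbf X/L\to\mathbf x$ almost surely. Moreover, *every* path, however atypical, obeys

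$$
N_e=L\,p_e(\mathbf X/L)+o(L+N),\qquad T_e=L\,\pi_e(\mathbf X/L)+o(L+N). \tag{3}
$$

Here $N=\sum_eN_e$. The symbol $o(L+N)$ means that for each $\varepsilon>0$ the term is bounded by $\varepsilon(L+N)+C_\varepsilon$ on all paths, where $C_\varepsilon$ may depend on $W$. Equation (3) is the First Law under partial control. It holds because a path can vary how far it reads each tape, but cannot skip entries.

**Path entropy gives one force per control.** Let $P_k$ be the path law at fixed $W$. As in Ref. [1], the prior $P_1$ has unit controlled rates. The likelihood ratio for counting processes [17], combined with Eq. (3), gives

$$
\ln\frac{dP_k}{dP_1}=\sum_e\big[N_e\ln k_e-(k_e-1)T_e\big]=\mathfrak F\cdot\mathbf X-\mathfrak c\,L+o(L+N). \tag{4}
$$

The *forces* $\mathfrak F$ and the *Caliber* $\mathfrak c$ are the coefficients of the affine function

$$
\mathfrak F\cdot\mathbf x'-\mathfrak c=\sum_e\big[p_e(\mathbf x')\ln k_e-(k_e-1)\pi_e(\mathbf x')\big]. \tag{5}
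$$

Explicitly,

$$
\mathfrak F_\alpha=\sum_e\Big[\frac{\partial p_e}{\partial x_\alpha}\ln k_e-\frac{\partial \pi_e}{\partial x_\alpha}(k_e-1)\Big], \tag{6}
$$

where the derivatives are constants. Averaging Eq. (4) over $P_k$ and changing sign gives the path entropy rate

$$
\mathfrak s(\mathbf x)=-\sum_e\Big[p_e\ln\frac{p_e}{\pi_e}-p_e+\pi_e\Big]. \tag{7}
$$

We extend $\mathfrak s$ to nonnegative solutions of Eq. (2), with $0\ln 0=0$. It equals $-\infty$ if some $p_e>0=\pi_e$, or if some component of $z$ is negative.

**Result 1.** *The map $k\mapsto\mathfrak F$ is a diffeomorphism from $(0,\infty)^m$ onto $\mathbb R^m$, and*

$$
\mathfrak c(\mathfrak F)=\max_{\mathbf x}\,[\mathfrak F\cdot\mathbf x+\mathfrak s(\mathbf x)],\qquad \mathfrak F=-\frac{\partial\mathfrak s}{\partial\mathbf x},\qquad \mathbf x=\frac{\partial\mathfrak c}{\partial\mathfrak F}. \tag{8}
$$

*The susceptibility matrix is symmetric and positive definite:*

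$$
\chi\equiv\frac{\partial\mathbf x}{\partial\mathfrak F}=A^{-1}\operatorname{diag}(p_e)\,A^{-\mathsf T},\qquad A_{e\alpha}=\frac{\partial p_e}{\partial x_\alpha}-k_e\frac{\partial\pi_e}{\partial x_\alpha}. \tag{9}
$$

To prove this, take any nonnegative solution $\mathbf x'$ of Eq. (2). Equations (5) and (7) give

$$
I_k(\mathbf x')\equiv\mathfrak c-\mathfrak F\cdot\mathbf x'-\mathfrak s(\mathbf x')=\sum_e\Big[p_e'\ln\frac{p_e'}{k_e\pi_e'}-p_e'+k_e\pi_e'\Big]. \tag{10}
$$

Each term is nonnegative and vanishes only when $p_e'=k_e\pi_e'$. So the steady state of $k$ is the unique maximizer in Eq. (8), and $\mathfrak F$ determines $k$. Differentiating Eq. (7) twice gives $\partial\mathfrak F/\partial\mathbf x=A^{\mathsf T}\operatorname{diag}(1/p_e)A$, and $A$ is invertible (SM Sec. I). This yields Eq. (9) and smoothness of the inverse map. Every force vector is attained (SM Sec. II), which completes the proof.

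The symmetry of $\chi$ is the Maxwell–Onsager relation. The mixed ensembles of Ref. [1] also carry over. For distinct processes, $(\mathfrak F-\mathfrak F')\cdot(\mathbf x-\mathbf x')=I_k(\mathbf x')+I_{k'}(\mathbf x)>0$, so choosing one member of each conjugate pair determines the process.

**Freezing the hidden noise gives the partition function.** We now apply Max Cal at fixed $W$. The maximization runs over all path laws $P$ that leave the environment intact. This includes feedback strategies that know every tape in advance. By the Gibbs variational principle,

$$
\max_P\Big\{-\Big\langle\ln\frac{dP}{dP_1}\Big\rangle_P+\mathfrak F\cdot\langle\mathbf X\rangle_P\Big\}=\ln\big\langle e^{\mathfrak F\cdot\mathbf X}\,\big|\,W\big\rangle_{1}. \tag{11}
$$

**Result 2.** *For every environment satisfying Eq. (1), every setting $k$ with forces $\mathfrak F$, and every $\boldsymbol\lambda\in\mathbb R^m$,*

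$$
\lim_{L\to\infty}\frac1L\ln\big\langle e^{\boldsymbol\lambda\cdot\mathbf X}\,\big|\,W\big\rangle_k=\mathfrak c(\mathfrak F+\boldsymbol\lambda)-\mathfrak c(\mathfrak F). \tag{12}
$$

*In particular, Eq. (11) equals $L\mathfrak c(\mathfrak F)+o(L)$, and the constant rates $k(\mathfrak F)$ attain it up to $o(L)$. At fixed $W$, the observable $\mathbf X/L$ obeys a large deviation principle with rate function $I_k$.*

For the proof, let $k'$ be the setting with forces $\mathfrak F+\boldsymbol\lambda$ and Caliber $\mathfrak c'$. Applying Eq. (4) to both $k$ and $k'$ gives

$$
\big\langle e^{\boldsymbol\lambda\cdot\mathbf X}\,\big|\,W\big\rangle_k=e^{(\mathfrak c'-\mathfrak c)L}\,\big\langle e^{\xi}\,\big|\,W\big\rangle_{k'},\qquad |\xi|\le\varepsilon(L+N)+C_\varepsilon .
$$

Under $P_{k'}$, the count $N$ is at most $\sum_eY_e(L)$, a Poisson variable of mean $L\sum_ek_e'$. Hence

$$
\Big|\ln\big\langle e^{\xi}\,\big|\,W\big\rangle_{k'}\Big|\le \varepsilon L+C_\varepsilon+L\,(e^{\varepsilon}-1)\sum_ek_e',
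$$

where the lower bound uses Jensen's inequality. Letting $L\to\infty$ and then $\varepsilon\to0$ proves Eq. (12).

The prior has zero forces and zero Caliber, which gives the value of Eq. (11). Equations (7) and (8) show that $P_{k(\mathfrak F)}$ attains it. Finally, the limit in Eq. (12) is finite and differentiable for all $\boldsymbol\lambda$. The Gärtner–Ellis theorem [18] then gives a large deviation principle whose rate function is the Legendre transform of that limit, namely $I_k$.

This is the Second Law under partial control. No strategy, however well informed about the hidden network, can maintain the averages $\mathbf x$ with a path entropy rate above $\mathfrak s(\mathbf x)$.

**Combining the two laws gives fluctuation–susceptibility equalities.** Convergence of generating functions does not imply convergence of their second derivatives, so fluctuations need a separate argument.

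**Result 3.** *(a) Let the fixed clocks be Poisson, and let each tape be stationary and ergodic with finite mean duration. For almost every $W$,*

$$
\frac1L\operatorname{Cov}(X_\alpha,X_\beta\mid W)\;\longrightarrow\;\frac{\partial x_\alpha}{\partial\mathfrak F_\beta}=\frac{\partial x_\beta}{\partial\mathfrak F_\alpha}. \tag{13}
$$

*The convergence is in density: for each $\eta>0$, the times $L$ at which the error exceeds $\eta$ occupy a vanishing fraction of the time axis. If the tapes are i.i.d. with durations of finite variance, as in every finite Markov network, Eq. (13) is an ordinary limit.*

*(b) Assume only Eq. (1). Let $\hat{\mathfrak F}$ be Eq. (6) evaluated at the measured rates $\hat k_e=N_e/T_e$. Then, whether or not $W$ is frozen,*

$$
\sqrt L\,(\hat{\mathfrak F}-\mathfrak F)\;\Longrightarrow\;\mathcal N(0,\chi^{-1}). \tag{14}
$$

Part (a) is proved in SM Secs. III and IV. It requires neither a finite variance nor a mixing rate. The ordinary covariance exceeds the frozen one by the covariance of $\langle\mathbf X\mid W\rangle$. For Markov networks, Eq. (9) is the controlled part of the known sum over all transitions [3,8]. Result 3(a) shows that this part is itself a covariance.

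Part (b) follows the classical argument for rate estimates [19]. Put $M_e=N_e-k_eT_e=Y_e(T_e)-k_eT_e$. The controlled clocks are independent and $T_e/L\to\pi_e$. Donsker's theorem for the centered clocks therefore gives $\mathbf M/\sqrt L\Rightarrow\mathcal N(0,\operatorname{diag}(p_e))$. To leading order, $\ln(\hat k_e/k_e)=M_e/(p_eL)$, and Eq. (6) gives $\partial\mathfrak F_\alpha/\partial\ln k_e=A_{e\alpha}$. The limiting covariance is thus $A^{\mathsf T}\operatorname{diag}(1/p_e)A=\chi^{-1}$. It is the same for every $W$, so it survives averaging over $W$.

**The forces take simple forms in applications.** First let every node be visible and every transition controlled, with $\mathbf x=(\pi_n,\tau_{ij},J_c)$ as in Ref. [1]. Since $p_{ij}=(\tau_{ij}+J_{ij})/2$, Eq. (6) gives the three Yang–Dill forces:

- the edge force $\tfrac12\ln k_{ij}k_{ji}$;
- the cycle force $\tfrac12\sum_{ij\in c}\ln(k_{ij}/k_{ji})$;
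- the node force, a difference of the excess escape rates $\sum_j(k_{ij}-1)$.

The environment now has no randomness, so Eq. (13) is their fluctuation–susceptibility equality.

Next suppose that the fixed channels alone connect the visible nodes strongly. The controlled fluxes then serve as coordinates, $\mathbf x=(p_e)$, and

$$
\pi_e=\pi_e^0+\sum_fB_{ef}\,p_f,\qquad \mathfrak F_e=\ln k_e-\sum_f(k_f-1)B_{fe},\qquad \mathfrak c=\sum_e\pi_e^0(k_e-1). \tag{15}
$$

The whole hidden network enters only through the constants $\pi^0$ and $B$. They can be fitted from visible averages at $m+1$ settings with affinely independent fluxes.

For one binding step of an enzyme, write $B=-1/K_M$. Equation (15) gives the Michaelis–Menten law $p=p_{\max}k/(K_M+k)$, with $p_{\max}=\pi^0K_M$, and

$$
\mathfrak F=\ln k+\frac{k-1}{K_M},\qquad \chi=p\,\Big(1-\frac{p}{p_{\max}}\Big)^2 .
$$

Suppose binding is the only exit from the free state, and the bound periods are i.i.d. with tail exponent $1<\alpha<2$. The ordinary variance of the count then grows as $L^{3-\alpha}$ [20]. The frozen variance still grows as $\chi L$, in the sense of Result 3(a).

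For two controls, the raw cross responses $\partial p_1/\partial\ln k_2$ and $\partial p_2/\partial\ln k_1$ are generally unequal. The responses to the forces agree at any distance from equilibrium:

$$
\frac{\partial p_1}{\partial\mathfrak F_2}=\frac{\partial p_2}{\partial\mathfrak F_1}=\frac{p_1k_2B_{21}(1-k_2B_{22})+p_2k_1B_{12}(1-k_1B_{11})}{\det\!\big[1-\operatorname{diag}(k)B\big]^2}.
$$

**A control must generically act at a single node.** One control may scale several transitions out of the same node, since these form one channel with a random destination. We now ask whether it may also act at different nodes.

Take a finite Markov network with $m$ controls $\theta_a>0$, irreducible at every setting. Control $a$ drives a group of distinguishable transitions $e$ at rates $\theta_a\gamma_e$, with coupling constants $\gamma_e>0$. Define its *exposure* $\Pi_a=\sum_{e\in a}\gamma_e\pi_{\sigma(e)}$ and its flux $\Phi_a=\theta_a\Pi_a$.

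We say that a *force theory exists* if Eq. (4) holds on average, whichever setting generates the paths. That is, for some $\mathbb R^m$-valued functions $\mathbf x,\mathfrak F$ and some scalar function $\mathfrak c$,

$$
\sum_a\big[\Phi_a(\theta)\ln\theta_a'-(\theta_a'-1)\Pi_a(\theta)\big]=\mathfrak F(\theta')\cdot\mathbf x(\theta)-\mathfrak c(\theta')\quad\text{for all }\theta,\theta'. \tag{16}
$$

This expresses that changing the prior adds only an affine function of $\mathbf x$ to the path entropy, and so shifts the forces by constants.

**Result 4.** *(a) A force theory exists if and only if the points $(\Phi,\Pi)(\theta)$ lie in an $m$-dimensional affine subspace of $\mathbb R^{2m}$.*

*(b) Suppose the uncontrolled network is strongly connected and remains so when any one node is deleted. If each control acts at a single node, a force theory exists for all couplings. Otherwise it fails to exist for almost all couplings.*

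For (a), any affine parameterization of the subspace gives Eq. (16). Conversely, the $2m$ functions $\ln\theta_a'$ and $\theta_a'-1$ are linearly independent. Evaluating Eq. (16) at $2m$ suitable values of $\theta'$ and solving then expresses $(\Phi,\Pi)$ as an affine function of $\mathbf x$. The first half of (b) is Eq. (5), and the second half is proved in SM Sec. V.

Thus mutual linearity of fluxes and exposures is necessary as well as sufficient for conjugate forces. A control shared between nodes can still be described by assigning a separate force to each node where it acts.

**Summary.** The two laws of Ref. [1] give a closed thermodynamics for any $m$ controlled channels, with $m$ observables and $m$ forces, while the hidden dynamics stays untouched. The theory concerns long-time averages. It assumes that controlled rates do not depend on hidden variables, and that hidden memory is carried along the tapes. Measuring Eq. (13) directly requires replaying the hidden randomness, whereas Eq. (14) needs only ordinary repeated experiments.

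---

## Supplemental Material

### I. Conservation leaves $m$ coordinates

Fix $k$. Let $G$ be the linear map sending $z$ to three blocks: the two left-hand sides of Eq. (2), and the differences $p_e-k_e\pi_e$.

Suppose the last two blocks vanish. Then $\pi$ is stationary for the irreducible chain with rates $\sum_{a:\sigma(a)=i}k_aq_{aj}$, where $k_h=\kappa_h$. So $\pi$ is a multiple of a positive vector, and the first block fixes the multiple. Hence $G$ is injective, and $Gz=(1,0,0)$ has a unique solution $z(k)$, which is positive and smooth in $k$.

With $n$ visible nodes, the domain of $G$ has dimension $n+m$. The second block sums to zero, so the image lies in a space of dimension $1+(n-1)+m$. Thus $G$ is a bijection onto that space.

It follows that Eq. (2) has an $m$-dimensional solution set, and that the third block is invertible along it. The matrix of that block in the coordinates $\mathbf x$ is $A$. Any positive solution equals $z(k)$ with $k_e=p_e/\pi_e$. If the fixed channels alone are strongly connected, the same argument at $k=0$ shows that the $p_e$ are coordinates.

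We next do the bookkeeping along a path, as is customary for queueing networks [21]. The *remainders* $r$ are the functions

$$
Y_h(u)-\kappa_hu,\qquad D_a(n)-d_an,\qquad Q_{aj}(n)-q_{aj}n .
$$

Each is evaluated at a *counter* $u_r$, which is $T_{\sigma(h)}$ or $N_a$. Let $w$ be the unfinished part of the current excursion, with $w=0$ at a visible node. If channel $a$ is in use, its duration remainder gives

$$
w\le d_a+r(N_a)-r(N_a-1). \tag{S1}
$$

Every path satisfies

$$
N_h=Y_h(T_{\sigma(h)}),\qquad \sum_iT_i+\sum_aD_a(N_a)=L+w,\qquad \Big|\sum_aQ_{aj}(N_a)-\sum_{a:\sigma(a)=j}N_a\Big|\le1 .
$$

Substituting the remainders shows that $GZ$ equals $(L,0,\mathbf M)$, plus a fixed linear combination of the $r(u_r)$ and $w$, plus a bounded term.

Now compare two states, which may belong to different runs or different times in the same environment. Write $\Delta$ for their differences, and set $R=\sum_r|\Delta r(u_r)|+w+w'+1$. Inverting $G$ gives

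$$
\Delta\mathbf X=\mathbf x\,\Delta L+A^{-1}\Delta\mathbf M+O(R), \tag{S2}
$$

$$
\Delta u=\nu_u\,\Delta L+O(|\Delta\mathbf M|+R)\quad\text{for every counter }u. \tag{S3}
$$

Here $\nu_u>0$ is the corresponding steady-state value $\pi_i$ or $p_a$. The implied constants depend only on $k$, the choice of coordinates and the averages in Eq. (1).

Comparing with the initial state shows in the same way that $Z/L$ lies within $O(R/L)$ of the solution set of Eq. (2). By Eq. (1), $|r(u)|\le\varepsilon u+C_\varepsilon$. Also $T_i\le L$ and $N_h\le Y_h(L)$. With Eq. (S1), this gives $R=o(L+N)$ and proves Eq. (3).

Finally, $N_e\le Y_e(L)$ and $\mathbf M=o(L)$ almost surely. Therefore $Z/L\to z(k)$ almost surely and in mean.

### II. Every force vector is realized

Fix $\mathfrak F\in\mathbb R^m$. The function $\mathfrak F\cdot\mathbf x+\mathfrak s$ is upper semicontinuous on the nonnegative solutions of Eq. (2). Since $\pi_e\le1$, it tends to $-\infty$ as $|p|\to\infty$. It therefore has a maximizer $z^*$.

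Let $S=\{i:\pi_i^*>0\}$. Finiteness of $\mathfrak s$ forces all fluxes out of nodes outside $S$ to vanish. By the first equation in (2), $S$ is nonempty.

Move from $z^*$ a fraction $\varepsilon$ of the way toward a positive solution $z^\circ$. Terms of Eq. (7) with $p_e^*>0$ change by $O(\varepsilon)$. So do terms with $p_e^*=\pi_e^*=0$, by homogeneity. A term with $p_e^*=0<\pi_e^*$ would gain $p_e^\circ\,\varepsilon\ln(1/\varepsilon)+O(\varepsilon)$, contradicting maximality.

Every channel out of $S$ therefore carries positive flux. Conservation at a node $j\notin S$ then forces $q_{aj}=0$ for all those channels. By strong connectivity, $S$ contains every node. So $z^*$ is positive, and $\mathfrak F=-\partial\mathfrak s/\partial\mathbf x$ there. This is the force of the setting $k_e=p_e^*/\pi_e^*$.

### III. The frozen covariance equals the susceptibility

We use the following deterministic condition, which Sec. IV verifies.

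**Condition (R).** For every $\varepsilon>0$, each remainder splits as $r=g+\rho$, where

$$
|g(v)-g(u)|\le\varepsilon\big(|v-u|+\sqrt u\big)+C_\varepsilon\quad\text{for all }u,v,
$$

and $\rho$ is right-continuous with total variation at most $\varepsilon n$ on $[0,n]$ for all large $n$.

Below, $K$ denotes constants independent of $\varepsilon$ and $L$, and $\varepsilon$ is small.

Introduce a *reference run* in the same environment. Its controlled clocks ring periodically at the rates $k_e$, with phases chosen to avoid simultaneous rings. Mark its quantities with bars. It is determined by $W$ and has $|\bar M_e|\le1$. By Sec. I, its counters satisfy $\bar u(t)/t\to\nu_u$.

Call a time $L$ *$(\varepsilon,C)$-regular* if every remainder obeys

$$
|r(v)-r(\bar u_r(L))|\le\varepsilon\,|v-\bar u_r(L)|+C\quad\text{for all }v .
$$

*Step 1: at a regular time, every run stays close to the reference run.* Let $\delta$ be the largest difference between the counters of the two runs at time $L$. Regularity and Eq. (S1) give $R\le K(\varepsilon\delta+C+1)$. Equation (S3) with $\Delta L=0$ then gives $\delta\le K(|\mathbf M|+C+1)$, after absorbing the term $K\varepsilon\delta$. By Eq. (S2),

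$$
|\mathbf X-\bar{\mathbf X}-A^{-1}\mathbf M|\le K(\varepsilon|\mathbf M|+C+1). \tag{S4}
$$

*Step 2: most times are good.* Apply (R) with $\varepsilon^2$ in place of $\varepsilon$. Define a measure $\mu$ on the time axis by placing each increment $|d\rho|$ at the time when the reference counter first reaches it, summed over all remainders. Then $\mu[0,t]\le K\varepsilon^2t$ for large $t$.

Call $L$ *good* if $\mu(I)\le\varepsilon|I|$ for every closed interval $I$ containing $L$. For large $L$, intervals with $|I|\ge L$ satisfy this automatically. So every large bad time below $\Lambda$ has a violating interval inside $[0,2\Lambda]$.

The Hardy–Littlewood maximal inequality bounds the measure of such times by $2\mu[0,2\Lambda]/\varepsilon$. The bad times thus have upper density at most $K\varepsilon$. If $\rho=0$, every time is good.

*Step 3: large good times are regular.* Let $L$ be large and good, and put $C=\varepsilon\sqrt L+C_{\varepsilon^2}+1$. Let $t$ be any other time, $I$ the interval between $t$ and $L$, and $\delta$ the largest change of a reference counter over $I$. Each remainder changes over $I$ by

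$$
|\Delta r|\le\varepsilon|\Delta\bar u_r|+\varepsilon|I|+KC. \tag{S5}
$$

Suppose an excursion is in progress at either endpoint, occupying the closed interval $J$. Its length is $d_a$ plus one increment of a remainder, so

$$
|J|\le K(\varepsilon\delta+C)+\mu(I\cup J)\le K(\varepsilon\delta+C)+\varepsilon(|I|+|J|).
$$

Together with Eq. (S5), this gives $R\le K(\varepsilon\delta+\varepsilon|I|+C)$. Equation (S3) now yields $\delta\le K(|I|+C)$. Applied again to each individual counter, it yields

$$
|I|\le K(|\Delta\bar u_r|+C).
$$

Each reference counter takes every one of its possible values $v$ at some time $t$. Substituting the last bound into Eq. (S5) shows that $L$ is $(K\varepsilon,KC)$-regular.

*Step 4: the covariance.* At fixed $W$, the $M_e$ are orthogonal mean-zero martingales, with $\langle M_e^2\rangle=k_e\langle T_e\rangle=p_eL+o(L)$. At large good times, Eq. (S4) gives

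$$
\big\langle|\mathbf X-\bar{\mathbf X}-A^{-1}\mathbf M|^2\,\big|\,W\big\rangle\le K\varepsilon^2L .
$$

Since $\bar{\mathbf X}$ is fixed by $W$, the Cauchy–Schwarz inequality and Eq. (9) give

$$
\|\operatorname{Cov}(\mathbf X\mid W)/L-\chi\|\le K\varepsilon .
$$

The times at which the error exceeds $\eta$ therefore have upper density at most $K\varepsilon$ for every small $\varepsilon$. So they have density zero. If $\rho=0$ can always be chosen, the limit holds without exceptional times.

### IV. Ergodic and i.i.d. environments satisfy Condition (R)

*Stationary ergodic tapes.* We use the standard approximation by coboundaries. The increments of a tape remainder are $f\circ S^\ell$, where $S$ is the shift and $f$ is integrable with mean zero. Choose a bounded mean-zero $f_1$ with $\|f-f_1\|_1<\varepsilon/4$. By the mean ergodic theorem, some average $f_2=b^{-1}\sum_{\ell=0}^{b-1}f_1\circ S^\ell$ has $\|f_2\|_1<\varepsilon/4$.

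Now $f_1-f_2=\varphi-\varphi\circ S$ for a bounded $\varphi$, so its partial sums $g$ are bounded. By Birkhoff's theorem, the partial sums $\rho$ of $f-f_1+f_2$ almost surely have variation at most $\varepsilon n$ for large $n$. Doing this for a sequence $\varepsilon\to0$ proves (R).

*I.i.d. increments of finite variance.* Here $\rho=0$ suffices, by the known argument for delayed sums [22]. The Hsu–Robbins theorem states that $\sum_n\Pr(|r(n)|>\varepsilon n)<\infty$. By Ottaviani's inequality, the same holds with $\max_{\ell\le n}|r(\ell)|$ in place of $|r(n)|$.

By the Borel–Cantelli lemma, the oscillation of $r$ on the block $[j^2,(j+1)^2]$ is therefore almost surely $o(j)$. Summing over the blocks that meet $[u,v]$ gives

$$
|r(v)-r(u)|\le C_\varepsilon+\varepsilon\big(|v-u|+4\sqrt{\max(u,v)}+2\big).
$$

Since $\sqrt{\max(u,v)}\le\sqrt u+|v-u|+1$, this is (R) after rescaling $\varepsilon$. For a Poisson clock, apply the argument at integer times and use the monotonicity of $Y_h$ in between. This completes the proof of Result 3(a).

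### V. Shared controls generically have no force theory

*Reduction to one control.* Suppose a force theory exists, and control $a$ acts at two different nodes. By Result 4(a), $(\Phi,\Pi)$ lies in an affine space of dimension $m$.

The $m-1$ constraints $\Phi_b-\Pi_b=0$, for $b\ne a$, are independent on this space. Indeed, suppose a combination of the functions $(\theta_b-1)\Pi_b$ were constant. It would vanish at $\theta=1$, and varying one $\theta_b$ at a time would show that all its coefficients vanish.

Setting $\theta_b=1$ for $b\ne a$ therefore confines $(\Phi_a,\Pi_a)$ to a line. So $(\alpha\theta_a+\beta)\Pi_a$ is constant for some $(\alpha,\beta)\neq(0,0)$. The uncontrolled network is irreducible, so $\Pi_a$ is analytic and positive at $\theta_a=0$. Its Taylor series $\sum_jc_j\theta_a^j$ must then be geometric, which requires

$$
c_0c_2-c_1^2=0 .
$$

The left side is a rational function of the couplings, defined for all $\gamma\ge0$. It suffices to show that it is not identically zero. For this, set all couplings to zero except those of two transitions in group $a$, namely $i_1\to j_1$ and $i_2\to j_2$ with $i_1\ne i_2$.

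*First-passage form of the linear law.* Let $H(j,i)$ be the mean first-passage time from $j$ to $i$ in the uncontrolled network, and let $\pi^0$ be its stationary law. The uncontrolled generator applied to $H(\cdot,i)$ gives $-1+\delta_{\cdot,i}/\pi_i^0$. Averaging in the controlled steady state gives, as in Ref. [7],

$$
\pi_e=\pi_e^0+\sum_fB_{ef}\,p_f,\qquad B_{ef}=\pi_e^0\,b_{ef},\qquad b_{ef}=H(i_f,i_e)-H(j_f,i_e),
$$

where $\pi_e=\pi_{i_e}$ and $e,f\in\{1,2\}$.

By hypothesis, the walk from $j_1$ can reach $i_2$ without visiting $i_1$. The triangle inequality for passage times is then strict:

$$
b_{21}-b_{11}=H(j_1,i_1)+H(i_1,i_2)-H(j_1,i_2)>0 .
$$

Likewise, $b_{12}-b_{22}>0$.

*The obstruction factorizes.* With $\Gamma=\operatorname{diag}(\gamma_1,\gamma_2)$ and $p_f=\theta_a\gamma_f\pi_f$, the linear law gives $c_j=\gamma^{\mathsf T}(B\Gamma)^j\pi^0$. Hence

$$
c_0c_2-c_1^2=\det\begin{pmatrix}\gamma^{\mathsf T}\\ \gamma^{\mathsf T}B\Gamma\end{pmatrix}\det\big(\pi^0,\;B\Gamma\pi^0\big),
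$$

which equals

$$
\gamma_1\gamma_2\,\pi_1^0\pi_2^0\,\Big[\sum_e\gamma_e\pi_e^0(b_{e2}-b_{e1})\Big]\Big[\sum_f\gamma_f\pi_f^0(b_{2f}-b_{1f})\Big].
$$

The second bracket is not identically zero, because $b_{21}>b_{11}$. If the first were identically zero, then $b_{12}=b_{11}$ and $b_{22}=b_{21}$. This would give $b_{21}-b_{11}=-(b_{12}-b_{22})$, although both differences are positive.

The obstruction is therefore a nonzero rational function, and it vanishes only on a set of couplings of measure zero. This proves Result 4(b).
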